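\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Nb}{\mathrm{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Diag}{\mathrm{Diag}}

\begin{document}

\title{A characterization of strong spatial mixing in homomorphism spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the finite graphs $\HH$ such that, for every graph $\G$ of bounded degree, $\Hom(\G,\HH)$ carries a nearest-neighbour Gibbs specification with strong spatial mixing. The criterion is a local property of ground states. It follows that strong spatial mixing on all regular trees, at any rate, yields specifications with arbitrarily high exponential rate on all graphs of bounded degree. For vertex weights the criterion becomes a finite elimination procedure on $\HH^2$. We also show that the sufficient condition of Brice\~no and Pavlov is not necessary, and that the necessary condition of Brice\~no, Bulatov, Dalmau and Larose is not sufficient.
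\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spin system with hard constraints is described by two graphs: a \emph{board} $\G$, whose vertices carry the spins, and a finite \emph{constraint graph} $\HH$, whose edges list the compatible pairs of spins. The system has \emph{strong spatial mixing (SSM)} if a change in the boundary condition has little effect far from the place of the change, even next to the rest of the boundary. This property underlies deterministic counting algorithms \cite{We} and methods for approximating pressure \cite{Br}. It is therefore natural to ask which hard constraints are compatible with it.

For uniqueness of Gibbs measures, the corresponding question was answered by Brightwell and Winkler \cite{BW}: suitable weights exist on every board of bounded degree exactly when $\HH$ is dismantlable. Brice\~no and Pavlov \cite{BP} proved that dismantlability also characterizes weak spatial mixing, but does not suffice for SSM. Their main positive result is a sufficient condition. If $\HH$ is \emph{chordal/tree decomposable}, then every $\Hom(\G,\HH)$ has the \emph{unique maximal configuration (UMC) property}, and on a board of bounded degree this property yields vertex weights having SSM with any prescribed exponential rate.

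The closest later work is that of Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL}. They showed that the \emph{topological strong spatial mixing (TSSM)} property of \cite{Br} holds on every board if and only if $\HH^2$ dismantles to its diagonal, related this to finite duality \cite{LLT}, and obtained it as a necessary condition for SSM. To our knowledge, no condition was known to be both necessary and sufficient.

Here we give such a condition. We introduce the \emph{local improvement property}, which asks that, wherever two homomorphisms disagree, the energy of one of them can be lowered nearby and inside the disagreement set. We prove that every board of bounded degree admits a nearest-neighbour interaction with SSM if and only if every such board admits one with this property (Theorem \ref{main}). In fact, it is enough to assume SSM on the regular trees, with no hypothesis on the rate. One then obtains, for all $\Delta$ and $\gamma$, a single interaction having exponential SSM with decay rate $\gamma$ on all boards of maximum degree at most $\Delta$.

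For vertex weights, which are the weights used in \cite{BW} and in the sufficient condition of \cite{BP}, we go further and obtain a finite criterion. Such weights exist on all boards of bounded degree if and only if $\HH$ is \emph{hierarchically dismantlable} (Theorem \ref{main-act}). This is the counterpart for SSM of the theorem of Brightwell and Winkler. The new class contains the chordal/tree decomposable graphs, all Helly graphs, and graphs for which the UMC property fails. On the other side, we construct a graph that has TSSM on every board, but admits no nearest-neighbour interaction with SSM on regular trees of large degree. So neither of the earlier conditions is exact.

Section \ref{prelim} fixes the terminology. Section \ref{sec-li} introduces the local improvement property and derives SSM from it, and Section \ref{sec-conv} proves the converse, which is the main step. Hierarchically dismantlable graphs are studied in Section \ref{sec-hd}. The main theorems are assembled in Section \ref{sec-sum}. Section \ref{sec-helly} treats Helly graphs, and Section \ref{sec-ex} contains the separating examples.

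\section{Definitions and preliminaries}
\label{prelim}

\subsection{Boards and constraint graphs}

A \emph{board} $\G$ is a countable, simple, connected, locally finite graph with at least two vertices, which we call \emph{sites}. Its maximum degree is $\Delta(\G)$, and $\TT_d$ is the $d$-regular tree. For a set of sites $A$, we write $\partial A$ for the set of sites at distance $1$ from $A$, and $\overline{A}=A\cup\partial A$. The ball of radius $r$ around $x$ is $\Nb_r(x)$. Degree bounds $\Delta$ and $d$ are always at least $2$, so that $|\Nb_r(x)|\le\Delta^{r+1}$ when $\Delta(\G)\le\Delta$.

A \emph{constraint graph} $\HH=(\V,\E)$ is a nonempty finite graph, possibly with loops, and $q=|\V|$. We assume that each vertex has a neighbour (possibly itself), since other vertices are never used. Consequently, a homomorphism from a subtree of a tree to $\HH$ extends to the whole tree. The elements of $\Hom(\G,\HH)$ are called \emph{points}. The \emph{disagreement set} of two points is
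\[
\Sigma=\Sigma(\omega_1,\omega_2)=\{x:\omega_1(x)\ne\omega_2(x)\}.
\]
For $x\in\Sigma$, we denote by $\Sigma^r(x)$ the connected component of $x$ in the subgraph induced by $\Sigma\cap\Nb_r(x)$.

\subsection{Gibbs specifications}

A \emph{(nearest-neighbour) interaction} is a function $\Phi:\V\cup\E\to\R$. It is a \emph{vertex interaction} if it vanishes on $\E$. For a finite set $A$ and a point $\eta$, let
\[
E^\Phi_A(\eta)=\sum_{x\in A}\Phi(\eta(x))+\sum_{\text{edges }\{x,y\}\text{ meeting }A}\Phi(\eta(x),\eta(y)).
\]
If two points agree off $A$, the difference of their energies does not change when $A$ is enlarged, and we compare them without mentioning $A$. The \emph{Gibbs $(\G,\HH,\Phi)$-specification} consists of the probability measures $\pi^\omega_A$, proportional to $e^{-E^\Phi_A}$ on the points that agree with the point $\omega$ off $A$. Adding a constant to $\Phi$ on $\V$ or on $\E$ does not affect them, so the normalization $\Phi\le0$ of \cite{BP} is immaterial.

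\begin{definition}
Let $f(n)\searrow0$, with $f(\infty)=0$. We say that $\Phi$ has \emph{SSM on $\G$ with rate $f$} if
\begin{equation}
\label{ssm}
|\pi_A^{\omega_1}(\alpha)-\pi_A^{\omega_2}(\alpha)|\le|B|\,f\big(\dist(B,\Sigma(\omega_1,\omega_2)\cap\partial A)\big)
\end{equation}
for all finite $B\subseteq A$, all $\alpha\in\V^B$ and all points $\omega_1,\omega_2$. If $f(n)=Ce^{-\gamma n}$, we speak of \emph{exponential SSM with decay rate $\gamma$}.
\end{definition}

\subsection{Combinatorial properties}

The space $\Hom(\G,\HH)$ has \emph{TSSM with gap $g\ge1$} if the following holds for all finite sets $A,B,S$ with $\dist(A,B)\ge g$: whenever two points $\omega_1,\omega_2$ agree on $S$, some point agrees with $\omega_1$ on $A\cup S$ and with $\omega_2$ on $B$.

It has the \emph{UMC property} if there are a linear order on $\V$ and an integer $g$ with two properties. First, every finite configuration $\alpha$ that extends to a point has a coordinatewise greatest extension $\omega_\alpha$. Second, for $\alpha,\alpha'$ of the same shape, $\omega_\alpha$ and $\omega_{\alpha'}$ differ only within distance $g$ of the sites where $\alpha$ and $\alpha'$ differ.

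The graph $\HH^2$ has vertex set $\V^2$, with $(a,b)\sim(a',b')$ if $a\sim a'$ and $b\sim b'$. Its diagonal is $\Diag=\{(a,a):a\in\V\}$. A vertex $u$ of a graph \emph{folds} onto $v\neq u$ if every neighbour of $u$ is a neighbour of $v$, and the fold deletes $u$. We say that $\HH^2$ \emph{dismantles to its diagonal} if successive folds reduce it to $\Diag$.

\section{The local improvement property}
\label{sec-li}

Fix an interaction $\Psi$ and a possibly infinite set of sites $F$. An \emph{$F$-perturbation} of a point $\omega$ is a point that differs from $\omega$ only on a finite subset of $F$. We say that $\omega$ is \emph{optimal on $F$}, or a ground state on $F$, if none of its $F$-perturbations has smaller energy.

\begin{definition}
An integer-valued interaction $\Psi$ has the \emph{local improvement (LI) property on $\G$ with range $r$} if, for all points $\omega_1,\omega_2$ and all $x\in\Sigma(\omega_1,\omega_2)$, at least one of $\omega_1,\omega_2$ is not optimal on $\Sigma^r(x)$.
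\end{definition}

In particular, if the values of a point off a finite set are fixed, the energy has a unique minimizer. In contrast with the UMC property, this minimizer need not be best at each site separately.

\subsection{Local improvement and SSM}

As in \cite{BW,BP}, we estimate the probability of paths of disagreement. We use the version with independent copies, due to van den Berg \cite{vdB}.

\begin{proposition}
\label{li-ssm}
Let $\Delta(\G)\le\Delta$ and let $\Psi$ have the LI property on $\G$ with range $r$. Put $D=\Delta^{2r+2}$. If $\gamma>0$ and $\beta\ge\log2+D(\gamma+\log(q\Delta))$, then $\beta\Psi$ has SSM on $\G$ with rate $f(n)=e^{-\gamma(n-r)}$.
\end{proposition}

\begin{proof}
Take $A,B,\omega_1,\omega_2$ as in \eqref{ssm}. Let $Z=\Sigma(\omega_1,\omega_2)\cap\partial A$ and $n=\dist(B,Z)$. We may assume that $r<n<\infty$. Sample $\eta_i$ from $\pi_A^{\omega_i}$ independently, and let $\Sigma=\Sigma(\eta_1,\eta_2)$.

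Let $C$ be the union of the components of $\Sigma\cap A$ that meet $B$. On the event that $C$ has no neighbour in $Z$, exchanging $\eta_1$ and $\eta_2$ on $C$ is a measure-preserving involution, and it exchanges $\eta_1|_B$ and $\eta_2|_B$. So the left side of \eqref{ssm} is at most the probability that $C$ has a neighbour in $Z$. In that case $\Sigma\cap A$ contains a self-avoiding path of $\ell=n-r$ sites starting in $B$. There are at most $|B|\Delta^\ell$ candidates for this path, and all their sites are at distance more than $r$ from $Z$.

Fix a candidate, and choose greedily a set $Y$ of at least $\ell/D$ of its sites with mutual distances greater than $2r+1$. For $y\in Y$, put $W_y=A\cap\Nb_r(y)$. If $y\in\Sigma$, then $\Sigma^r(y)\subseteq W_y$, because a path in $\Sigma$ can leave $A$ only through $Z$. Hence $\eta_1$ or $\eta_2$ is not optimal on $W_y$.

Condition on both samples off $\bigcup_yW_y$. The sets $W_y$ are disjoint and pairwise nonadjacent, so they are filled independently. Since $\Psi$ is integer-valued, each non-optimal filling of $W_y$ has probability at most $e^{-\beta}$. The candidate is therefore contained in $\Sigma$ with probability at most
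\[
(2q^De^{-\beta})^{\ell/D}\le(\Delta e^{\gamma})^{-\ell}.
\]
Summing over the candidates gives the bound $|B|e^{-\gamma\ell}$.
\end{proof}

The definition and the proof apply unchanged if the vertex energies depend on the site. With that extra freedom TSSM is enough, as we now show. The idea of treating sparse classes of sites in turn is similar to that of \cite{BMP}. Everywhere else in the paper, interactions do not depend on the site.

\begin{proposition}
\label{inhom}
If $\G$ has bounded degree and $\Hom(\G,\HH)$ has TSSM, then for each $\gamma>0$ there are site-dependent vertex energies having exponential SSM on $\G$ with decay rate $\gamma$.
\end{proposition}

\begin{proof}
Let $g$ be the gap and $\Delta(\G)\le\Delta$. Choose a colouring $\chi$ of the sites by $1,\dots,k$ in which distinct sites within distance $g$ get different colours. Write $\V=\{v_1,\dots,v_q\}$, and give $v_j$ the energy $jM^{\chi(z)}$ at the site $z$, where $M=q\Delta^{g+1}$.

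Let $x\in\Sigma(\omega_1,\omega_2)$. Starting from $x$, move from the current site $z$ to a site of larger colour in $\Sigma^g(z)$ for as long as possible. We stop at a site $y$ whose colour is larger than every other colour in $\Sigma^g(y)$, and $\Sigma^g(y)\subseteq\Sigma^{kg}(x)$. Say that $\omega_2(y)$ has smaller index than $\omega_1(y)$.

By TSSM, some point $\eta$ has $\eta(y)=\omega_2(y)$ and agrees with $\omega_1$ on $\Nb_g(y)\setminus\Sigma$ and on the sites at distance $g$ from $y$. Replacing $\omega_1$ by $\eta$ on $\Sigma^g(y)$ then gives a point. The energy falls by at least $M^{\chi(y)}$ at $y$, and rises by less than $q\Delta^{g+1}M^{\chi(y)-1}$ elsewhere. So the LI property holds with range $kg$.
\end{proof}

\subsection{From trees to general boards}

\begin{definition}
An integer-valued interaction $\Psi$ has the \emph{$\Delta$-exchange property} if the following holds on every tree of maximum degree at most $\Delta$. Whenever $\omega_1,\omega_2$ are optimal on a set $F$ and agree off $F$, and $x\in F$, changing the value of $\omega_1$ at $x$ to $\omega_2(x)$ gives a point with the same energy as $\omega_1$.
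\end{definition}

This holds, in particular, if any two such points coincide. The second half of the next proof uses the symmetry of covering graphs, a device familiar from \cite{An}.

\begin{proposition}
\label{exch-li}
If $\Psi$ has the $\Delta$-exchange property, then there are $\Psi'$ and $r$ such that $\Psi'$ has the LI property with range $r$ on every board of maximum degree at most $\Delta$. If $\Psi$ is a vertex interaction, so is $\Psi'$.
\end{proposition}

\begin{proof}
\textbf{Trees.} We claim that some $r$ has the following property. On any tree of maximum degree at most $\Delta$, if $x\in\Sigma$ and both $\omega_1,\omega_2$ are $\Psi$-optimal on $\Sigma^r(x)$, then giving either of them the other's value at $x$ produces a point of unchanged energy.

Otherwise, take a counterexample rooted at $x$ for each $r$. There are finitely many labelled rooted balls of each radius, so a subsequence converges locally. In the limit, let $F$ be the component of $x$ in $\Sigma$. Both points are optimal on $F$, since any given perturbation is seen in a finite ball, and the conclusion at $x$ still fails. Restricting to the tree $\overline F$ contradicts the exchange property.

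Write $\V=\{v_1,\dots,v_q\}$ and $M=q\Delta^{r+1}$. Put $\Psi'(v_j)=M\Psi(v_j)+j$, and $\Psi'=M\Psi$ on $\E$. A change on $\Sigma^r(x)$ that lowers the $\Psi$-energy also lowers the $\Psi'$-energy. If neither point admits such a change, the claim allows us to replace the value of larger index at $x$ by the other value, which lowers the $\Psi'$-energy. Thus $\Psi'$ has the LI property with range $r$ on trees of maximum degree at most $\Delta$. As the condition at $x$ involves only $\Nb_{r+1}(x)$, the same is true on boards of maximum degree at most $\Delta$ and girth greater than $2r+3$.

\medskip\noindent
\textbf{General boards.} Suppose that $\Delta(\G)\le\Delta$ and that $\omega_1,\omega_2$ are both $\Psi'$-optimal on $F=\Sigma^r(x)$. Let $\G_0$ be the finite graph induced by $\overline F$. Since free groups are residually finite, $\G_0$ has a finite connected normal cover $\widetilde\G$ of girth greater than $2r+3$. Denote lifts by tildes.

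Among the points of $\widetilde\G$ that agree with $\tilde\omega_i$ off $\widetilde F$, the energy has a unique minimizer, by the LI property. This minimizer is invariant under deck transformations, so it is the lift of a point of $\G_0$ agreeing with $\omega_i$ off $F$. Lifting multiplies energies by the degree of the cover, and $\omega_i$ is optimal on $F$. Hence the minimizer is $\tilde\omega_i$. For a lift $\tilde x$ of $x$ we have $\Sigma^r(\tilde x)\subseteq\widetilde F$, so both $\tilde\omega_1$ and $\tilde\omega_2$ are optimal on $\Sigma^r(\tilde x)$. This contradicts the LI property on $\widetilde\G$.
\end{proof}

\section{Strong spatial mixing and ground states}
\label{sec-conv}

\subsection{Reduction to a single tree}

Call $\Phi$ \emph{$d$-mixing} if there is $f\searrow0$ such that \eqref{ssm} holds on every tree of maximum degree at most $d$, for all finite connected sets $A$.

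\begin{lemma}
\label{single}
\begin{enumerate}
\item There is a tree $\UU_d$ of maximum degree at most $d+1$ such that every interaction having SSM on $\UU_d$ is $d$-mixing.
\item If some interaction has SSM on $\TT_d$, then some interaction is $d$-mixing.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) List the finite rooted trees of maximum degree at most $d$, and join the root of the $i$th one to the $i$th site of a ray. If $\partial A=\emptyset$, then \eqref{ssm} is trivial. Otherwise $\overline A$, rooted at a site of $\partial A$, occurs in the list, and homomorphisms on it extend to $\UU_d$.

(2) Let $\Phi$ have SSM on $\TT_d$ with rate $f$. Then $\HH$ is connected, since points with values in different components would violate \eqref{ssm} on large balls. By Brouwer's theorem, there is a probability vector $z$ on $\V$ with
\begin{equation}
\label{bp}
z(a)\ \propto\ \sum_{c\sim a}e^{-\Phi(a,c)-\Phi(c)}z(c)^{d-1}.
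\end{equation}
Its support is closed under taking neighbours, so $z>0$. Define
\[
\Phi'(a)=\Phi(a)-d\log z(a),\qquad\Phi'(a,c)=\Phi(a,c)+\log z(a)+\log z(c).
\]

Embed a given tree $T$ in $\TT_d$, and let $A\subseteq T$ be finite and connected. At each $x\in A$ there are $d-\deg_T(x)$ branches of $\TT_d$ outside $T$. Let $A_L$ consist of $A$ and the first $L$ levels of these branches. Consider the $\Phi$-weights on $A_L$, where the boundary of $A$ in $T$ is fixed to $\omega_i$, and each site of level $L+1$ takes a value $c$ with weight $e^{-\Phi(c)}z(c)^{d-1}$. The resulting law on $A_L$ is a mixture of measures $\pi^\upsilon_{A_L}$ on $\TT_d$.

By \eqref{bp}, summing over a branch attached to a site with value $a$ produces a factor proportional to $z(a)$. So the marginal on $A$ is the measure $\pi_A^{\omega_i}$ of the $(T,\HH,\Phi')$-specification. Apply \eqref{ssm} on $\TT_d$ to the components of the two mixtures and let $L\to\infty$. This gives \eqref{ssm} for $\Phi'$ on $T$, with the same $f$.
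\end{proof}

\subsection{Rounding an interaction}

We know nothing about the sizes of the values of a $d$-mixing interaction, so we first separate energy from entropy. We use Dirichlet's theorem: given $m$ real numbers and an integer $N\ge1$, there is an integer $1\le j\le N^m$ whose product with each of them is within $1/N$ of an integer.

\begin{lemma}
\label{round}
Given $\HH$ and $\Delta$, there is $d=d(\HH,\Delta)$ such that every interaction $\Phi$ can be written as
\begin{equation}
\label{split}
\Phi(a)=\theta\Psi(a)+\varepsilon(a),\qquad\Phi(a,c)=\frac{\theta\Psi(a,c)+\varepsilon(a,c)}{n},
\end{equation}
with $\Psi(a)\in\Z$, $\Psi(a,c)\in Q\Z$, $|\varepsilon(a)|\le\kappa$ and $|\varepsilon(a,c)|\le1/\Delta$. Here $\theta\ge3$ and $\kappa>0$ are real, $n$ and $Q$ are positive integers, and with $\rho=e^{-2\kappa-4}/q$ and $\delta=1/(2n\Delta)$ we have
\begin{equation}
\label{param}
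\theta Q\le n\le d/\Delta,\qquad\rho Q\ge1,\qquad e^{-\theta/3}\le\rho\delta.
\end{equation}
If $\Phi$ is a vertex interaction, so is $\Psi$.
\end{lemma}

\begin{proof}
Let $m=|\E|$ and $N=20(m+1)$, and let $\theta_0$ be large in terms of $\HH$ and $\Delta$. Apply Dirichlet's theorem to the numbers $\Phi(a)/(\theta_0N^q)$. It gives $\theta=\theta_0N^q/j\in[\theta_0,\theta_0N^q]$ such that each $\Phi(a)$ is within $\kappa:=\theta/N$ of $\theta\Z$.

Put $Q=\lceil e^{3\kappa}\rceil$ and $n_0=\lceil\theta Q\rceil$. Apply the theorem again, to the numbers $n_0\Phi(a,c)/(\theta Q)$ and with precision $1/(n_0\Delta)$. It gives $n=j'n_0$, with $1\le j'\le(n_0\Delta)^m$, such that each $n\Phi(a,c)$ is within $1/\Delta$ of $\theta Q\Z$. Rounding to these lattices defines $\Psi$.

For large $\theta_0$ we have $\rho Q\ge1$ and $n_0\Delta\le e^{4\kappa}$. Therefore $n\Delta\le e^{4\kappa(m+1)}=e^{\theta/5}$, and we may take $d=\lceil\exp(\theta_0N^q/5)\rceil$. Finally, $2\kappa\le\theta/20$, so $\rho\delta\ge e^{-\theta/4-4}/(2q)\ge e^{-\theta/3}$ for large $\theta_0$.
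\end{proof}

\subsection{The converse implication}

\begin{theorem}
\label{converse}
Let $\Phi$ be $d$-mixing, where $d=d(\HH,\Delta)$. Then the interaction $\Psi$ of Lemma \ref{round} has the $\Delta$-exchange property.
\end{theorem}

We enlarge a ground state to a maximal product set of ground states. On a tree with $n$ times as many branches, this set survives at positive temperature, and SSM forces it to be unique. Step 1 is the standard min-sum reparametrization on a tree (see \cite{WJW}). The product sets play a role like that of the complete bipartite pairs in \cite{EG}.

\begin{proof}
Let $T$ be a tree with $\Delta(T)\le\Delta$, and let $\omega$ be $\Psi$-optimal on $F$. The \emph{cost} of an $F$-perturbation of $\omega$ is its $\Psi$-energy minus that of $\omega$. It is a nonnegative integer.

\medskip\noindent
\textbf{Step 1: Reparametrization.} Let $L_x$ be the set of values taken at $x$ by $F$-perturbations of $\omega$. For $a\in L_x$, let $h_x(a)\ge0$ be the least cost of one with value $a$ at $x$.

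For $y\sim x$, the \emph{branch of $y$} is the component of $y$ in $T-x$, together with the edge $\{x,y\}$. Let $m_{yx}(a)$ be the infimum of the contribution of this branch to the cost, over $F$-perturbations with value $a$ at $x$. Given $a$, the branches can be chosen independently, so
\[
h_x(a)=\Psi(a)-\Psi(\omega(x))+\sum_{y\sim x}m_{yx}(a).
\]
In particular, each $m_{yx}(a)$ is a finite integer. By optimality, $m_{yx}(\omega(x))=0$. For $a\in L_x$ and $c\in L_y$, put $k_{xy}(a,c)=+\infty$ if $a\not\sim c$, and otherwise
\[
k_{xy}(a,c)=\Psi(a,c)-\Psi(\omega(x),\omega(y))-m_{yx}(a)-m_{xy}(c).
\]
The terms $m_{yx}$ cancel in the following sum, which is therefore the cost of the $F$-perturbation $\eta$:
\begin{equation}
\label{repar}
\sum_xh_x(\eta(x))+\sum_{\{x,y\}}k_{xy}(\eta(x),\eta(y)).
\end{equation}

If $a\sim c$, optimizing separately on the two sides of the edge $\{x,y\}$ shows that the least cost with values $a,c$ at $x,y$ is $h_x(a)+h_y(c)+k_{xy}(a,c)$. This is at least $h_x(a)$, so
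\begin{equation}
\label{klow}
k_{xy}(a,c)\ge-h_y(c).
\end{equation}

\medskip\noindent
\textbf{Step 2: Boxes.} A \emph{box} is a family of sets $S_x\ni\omega(x)$, with $S_x=\{\omega(x)\}$ for $x\notin F$, such that every element of $\prod_xS_x$ is a point and is optimal on $F$. Any failure of this condition involves finitely many sites, so the union of a chain of boxes is a box. Fix a maximal box.

Two elements of the box that differ at finitely many sites have equal energy. Hence $S_x\subseteq L_x$, $h_x=0$ on $S_x$, and $k_{xy}=0$ on $S_x\times S_y$. By \eqref{klow}, $k_{xy}\ge0$ on $L_x\times S_y$.

We claim that if $a\in L_x\setminus S_x$ and $h_x(a)=0$, then some $y\sim x$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $k_{xy}(a,c)\ge1$ for all $c\in S_y$;
\item[(ii)] $k_{xy}(a,c)\ge Q$ for some $c\in S_y$.
\end{enumerate}
Indeed, suppose that $k_{xy}(a,c)=0$ for all $y\sim x$ and $c\in S_y$. Then putting $a$ at $x$ in any element of the box gives a point of the same energy, which is again optimal on $F$. As $x\in F$, we could add $a$ to $S_x$, contrary to maximality. So $k_{xy}(a,c)>0$ for some $y$ and some $c\in S_y$. If this value is infinite, (ii) holds. If it is finite and (i) fails, take $c'\in S_y$ with $k_{xy}(a,c')=0$. With $b=\omega(x)$,
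\begin{align*}
k_{xy}(a,c)&=k_{xy}(a,c)-k_{xy}(a,c')-k_{xy}(b,c)+k_{xy}(b,c')\\
&=\Psi(a,c)-\Psi(a,c')-\Psi(b,c)+\Psi(b,c')\in Q\Z,
\end{align*}
and again (ii) holds.

\medskip\noindent
\textbf{Step 3: A larger tree.} Let $\widetilde T$ be the universal cover of the multigraph obtained by repeating each edge of $T$ exactly $n$ times. Each site $\tilde x$ over $x$ has $n$ neighbours over each neighbour of $x$, so $\Delta(\widetilde T)\le n\Delta\le d$. Let $\tilde\omega$ and $\widetilde F$ be the lifts of $\omega$ and $F$. Every $\tilde x$ lies in a subtree that projects isomorphically onto $T$. Restricting to it shows that any $\widetilde F$-perturbation of $\tilde\omega$ takes a value in $L_x$ at $\tilde x$.

Fix $o\in F$, a lift $\tilde o$ and an integer $R\geq 1$. Let $A$ be the component of $\tilde o$ in $\widetilde F\cap\Nb_R(\tilde o)$. Consider the points $\sigma$ of $\widetilde T$ that equal $\tilde\omega$ off $\overline A$ and satisfy $\sigma(\tilde y)\in S_y$ for $\tilde y\in\partial A$. Give $\sigma$ the product of the following weights:
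\begin{align*}
&e^{-\theta h_x(a)-\varepsilon(a)}&&\text{for each $\tilde x\in A$, with value $a$},\\
&e^{-(\theta k_{xy}(a,c)+\varepsilon(a,c))/n}&&\text{for each edge $\{\tilde x,\tilde y\}$ meeting $A$, with values $a,c$}.
\end{align*}
At $\tilde x\in A$ there are $n$ edges over $\{x,y\}$, so the terms $m_{yx}$ cancel as in \eqref{repar}. By \eqref{split}, the weight of $\sigma$ is $e^{-E^\Phi_A(\sigma)}$ times a function of $\sigma|_{\partial A}$. The normalized measure is thus a mixture of measures $\pi^\sigma_A$ of the $(\widetilde T,\HH,\Phi)$-specification.

\medskip\noindent
\textbf{Step 4: Stability of the box.} Root $\overline A$ at $\tilde o$. For $\tilde x\in\overline A$, let $\nu_{\tilde x}$ be the law on $L_x$ of the value at $\tilde x$, computed with the above weights in the subtree below $\tilde x$, with all values restricted to the sets $L_y$. For $\tilde x\in\partial A$ it is uniform on $S_x$. We prove by induction from the boundary that
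\begin{equation}
\label{inv}
\nu_{\tilde x}(a)\ge\rho\quad(a\in S_x),\qquad\sum_{a\in L_x\setminus S_x}\nu_{\tilde x}(a)\,e^{\theta h_x(a)/n}\le\delta.
\end{equation}

This is clear on $\partial A$. A site $\tilde x\in A$ has at most $n\Delta$ children, so the terms $\varepsilon$ at $\tilde x$ and on the edges to its children contribute a factor between $e^{-\kappa-1}$ and $e^{\kappa+1}$. Hence $\nu_{\tilde x}$ is proportional to a function $w$ that is within such a factor of
\[
e^{-\theta h_x(a)}\prod_{\text{children }\tilde y}\mu_{\tilde y}(a),\qquad\text{where }\mu_{\tilde y}(a)=\sum_{c\in L_y}\nu_{\tilde y}(c)\,e^{-\theta k_{xy}(a,c)/n}.
\]
By \eqref{klow} and the induction hypothesis,
\begin{equation}
\label{mu}
\mu_{\tilde y}(a)\le\delta+\sum_{c\in S_y}\nu_{\tilde y}(c)\,e^{-\theta k_{xy}(a,c)/n}\le1+\delta.
\end{equation}
Recall that $n\Delta\delta=1/2$ and $n\ge3$. There are three cases.

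\emph{Case 1: $a\in S_x$.} Then also $\mu_{\tilde y}(a)\ge1-\delta$, so $e^{-\kappa-2}\le w(a)\le e^{\kappa+2}$.

\emph{Case 2: $h_x(a)\ge1$.} Then $w(a)e^{\theta h_x(a)/n}\le e^{\kappa+2-\theta(1-1/n)}\le e^{\kappa+2-\theta/3}$.

\emph{Case 3: $a\notin S_x$ and $h_x(a)=0$.} Take $y$ from Step 2, and a child $\tilde y$ over $y$. The sum over $S_y$ in \eqref{mu} is at most $e^{-\theta/n}$ under (i), and at most $1-\rho(1-e^{-\theta Q/n})$ under (ii). By \eqref{param} and the inequality $e^{-u}\le1-u/2$ on $[0,1]$, both bounds are at most $1-\theta/(2n)$. So $\mu_{\tilde y}(a)\le e^{\delta-\theta/(2n)}$. There are at least $n-1\ge2n/3$ children over $y$, and therefore $w(a)\le e^{\kappa+2-\theta/3}$.

It follows that $e^{-\kappa-2}\le\sum_aw(a)\le qe^{\kappa+2}$. With Case 1, this gives the first part of \eqref{inv}. By Cases 2 and 3, the sum in the second part is at most $qe^{2\kappa+4-\theta/3}=e^{-\theta/3}/\rho\le\delta$.

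\medskip\noindent
\textbf{Step 5: Conclusion.} Let $\omega_1,\omega_2$ be optimal on $F$ and agree off $F$, and let $o\in F$. Carry out Steps 1--4 for each of them, with the same $\widetilde T$ and $A$. We obtain maximal boxes $S^1,S^2$ and laws $\nu^1,\nu^2$ at $\tilde o$.

The boundary conditions in the two mixtures can differ only on $\partial A\cap\widetilde F$, whose sites are at distance $R+1$ from $\tilde o$. Since $\Phi$ is $d$-mixing, for large $R$ we have $|\nu^1(a)-\nu^2(a)|\le f(R+1)<\rho/2$ for all $a$. Also $\delta\le1/(2Q)\le\rho/2$. For $a=\omega_2(o)$, \eqref{inv} gives $\nu^2(a)\ge\rho$. Then $\nu^1(a)>\delta$, so $a\in S^1_o$. Thus putting $\omega_2(o)$ at $o$ in $\omega_1$ gives a point of the same energy.
\end{proof}

\section{Hierarchically dismantlable graphs}
\label{sec-hd}

\subsection{Rankings and removable pairs}

A \emph{ranking} of $\HH$ consists of a linear order $v_1\prec\dots\prec v_q$ on $\V$ and a permutation $(t_1,\dots,t_{q-1})$ of $1,\dots,q-1$. The \emph{level} of two vertices is given by $\ell(v,v)=0$ and
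\[
\ell(v_i,v_j)=\ell(v_j,v_i)=\max\{t_i,\dots,t_{j-1}\}\qquad(i<j).
\]
Informally, smaller vertices are preferred, and a gain at one level outweighs losses at lower levels.

Fix a ranking and a set $J$ with $\Diag\subseteq J\subseteq\V^2$. For $s\in\{1,2\}$ and $1\le t<q$, we build a list $R^s_t(p)\subseteq\V$ for each $p=(p_1,p_2)\in J$. Say that $c\in\V$ is \emph{$(s,t)$-supported at $p$} if $c$ has a neighbour in $R^s_t(p')$ for every $p'\in J$ adjacent to $p$ in $\HH^2$. Start with $R^s_t(p)=\{p_s\}$, and apply the following rule until nothing changes:
\begin{quote}
if $p\notin\Diag$, $\ell(p_s,c)<t$ and $c$ is $(s,t)$-supported at $p$, add $c$ to $R^s_t(p)$.
\end{quote}
There are at most $q^3$ additions, and the final lists do not depend on their order.

\begin{definition}
A pair $p\in J\setminus\Diag$ is \emph{removable from $J$} if there are $s\in\{1,2\}$ and $c\prec p_s$ such that $c$ is $(s,\ell(p_s,c))$-supported at $p$. The graph $\HH$ is \emph{hierarchically dismantlable} if, for some ranking, $\V^2$ can be reduced to $\Diag$ by repeatedly deleting a pair that is removable from the current set.
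\end{definition}

Given the ranking and the order of deletion, this can be verified in time polynomial in $q$. So the property is decidable, and belongs to NP.

\subsection{Hierarchical dismantlability and ground states}

\begin{proposition}
\label{hd-exch}
If $\HH$ is hierarchically dismantlable, then for every $\Delta$ some vertex interaction has the $\Delta$-exchange property.
\end{proposition}

\begin{proof}
Put $M=q\Delta^{q^3+1}$ and $\Psi(v_i)=\sum_{j<i}M^{t_j}$. Suppose that, on a tree of maximum degree at most $\Delta$, two distinct points $\omega_1,\omega_2$ are optimal on $F$ and agree off $F$. Write $P(y)=(\omega_1(y),\omega_2(y))$. Choose $x\in\Sigma$ so that $P(x)$ is deleted as early as possible, and let $J$ be the set from which it is deleted. Then $P$ takes all its values in $J$. Let $s,c$ witness that $P(x)$ is removable, and let $t=\ell(\omega_s(x),c)$.

Root the tree at $x$, and modify $\omega_s$ by putting $c$ at $x$ and working outwards. When a site has received a new value, give each child $y$ a neighbour of this value in $R^s_t(P(y))$, choosing the one that entered the list first. If the choice is $\omega_s(y)$, leave $y$ and its descendants unchanged.

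These choices exist because each new value is supported. Below the root, each chosen value entered its list strictly before the value of its parent did, so all changes lie in $\Nb_{q^3}(x)$. They also lie in $\Sigma\subseteq F$, since the lists of diagonal pairs are singletons. The energy falls by at least $M^t$ at $x$. Every other change has level less than $t$, and so costs less than $qM^{t-1}$. The total energy therefore falls, a contradiction.
\end{proof}

For the converse we use a tree of walks in $\HH^2$, as in \cite{BW,BBDL}, but with repeated branches. Suppose that $J\supsetneq\Diag$ and that each pair of $J\setminus\Diag$ has a neighbour in $J$. Let $T(J)$ be the following rooted tree, labelled by elements of $J$. The root has a label in $J\setminus\Diag$. A site with label $p\notin\Diag$ has $q$ children with label $p'$ for each neighbour $p'\in J$ of $p$. Sites with diagonal labels are leaves. Then $\Delta(T(J))\le q^3+1$, and the two coordinates of the label define points $\omega_1,\omega_2$ that disagree at the root.

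\begin{proposition}
\label{li-hd}
If a vertex interaction $\Psi$ has the LI property on every tree of maximum degree at most $q^3+1$, then $\HH$ is hierarchically dismantlable.
\end{proposition}

\begin{proof}
Order $\V$ so that $\Psi$ is nondecreasing. Sort the differences $\Psi(v_{i+1})-\Psi(v_i)$ as $g_1\le\dots\le g_{q-1}$, breaking ties arbitrarily, and let $t_i$ be the position of the $i$th difference. For this ranking,
\begin{equation}
\label{gaps}
g_{\ell(a,c)}\le|\Psi(a)-\Psi(c)|\le(q-1)g_{\ell(a,c)}\qquad(a\ne c).
\end{equation}

Delete removable pairs for as long as possible, and suppose that we stop at $J\ne\Diag$. An off-diagonal pair without neighbours in $J$ would be removable, so $T(J)$ is defined. We show that both $\omega_1$ and $\omega_2$ are optimal on $\Sigma$, which contradicts the LI property.

Let $\eta$ be a $\Sigma$-perturbation of $\omega_s$. For a site $x$ with label $p$, let $e(x)$ be the change of energy on $x$ and its descendants. We claim that
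\[
e(x)\ge0,\qquad\text{and}\qquad e(x)\ge g_t\ \text{ whenever }\eta(x)\notin R^s_t(p).
\]
This is trivial if nothing changes at or below $x$, so we may argue by induction towards the root. If $\eta(x)=p_s$, the claim follows at once from that for the children.

Otherwise, let $c=\eta(x)$ and $u=\ell(p_s,c)$, and note that $p\notin\Diag$. If $t\geq u$ and $c$ is not $(s,t)$-supported at $p$, there is a label $p'$ such that all $q$ children with that label have values outside $R^s_t(p')$. By induction and \eqref{gaps},
\begin{equation}
\label{unsupp}
e(x)\ge qg_t-(q-1)g_u\ge g_t.
\end{equation}
If $c\succ p_s$, then $e(x)\ge g_u$ by \eqref{gaps}. If $c\prec p_s$, then \eqref{unsupp} applies with $t=u$, because $p$ is not removable. This proves $e(x)\geq0$ and the claim for all $t\le u$. Finally, if $t>u$ and $c\notin R^s_t(p)$, then $c$ is not $(s,t)$-supported at $p$, and \eqref{unsupp} applies again.
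\end{proof}

\section{Summary of implications}
\label{sec-sum}

\begin{theorem}
\label{main}
For a constraint graph $\HH$, the following are equivalent.
\begin{enumerate}
\item For infinitely many $d$, some interaction has SSM on $\TT_d$.
\item On every board of bounded degree, some interaction has SSM.
\item On every board of bounded degree, some interaction has the LI property.
\item For every $\Delta$, there are $\Psi$ and $r$ such that $\Psi$ has the LI property with range $r$ on all boards of maximum degree at most $\Delta$.
\item For all $\Delta$ and $\gamma>0$, there are $\Phi$ and $C$ such that $\Phi$ has SSM with rate $Ce^{-\gamma n}$ on all boards of maximum degree at most $\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), fix $\Delta$, and take one of the given degrees $d\ge d(\HH,\Delta)$. Then Lemma \ref{single}(2), Theorem \ref{converse} and Proposition \ref{exch-li} give (4). Proposition \ref{li-ssm} gives $(4)\Rightarrow(5)$ and $(3)\Rightarrow(2)$. The implications $(4)\Rightarrow(3)$ and $(5)\Rightarrow(2)\Rightarrow(1)$ are immediate.
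\end{proof}

\begin{theorem}
\label{main-act}
For a constraint graph $\HH$, the following are equivalent.
\begin{enumerate}
\item $\HH$ is hierarchically dismantlable.
\item For all $\Delta$ and $\gamma>0$, there are a vertex interaction $\Phi$ and a constant $C$ such that $\Phi$ has SSM with rate $Ce^{-\gamma n}$ on all boards of maximum degree at most $\Delta$.
\item On every board of bounded degree, some vertex interaction has SSM.
\item Some vertex interaction has SSM on the single tree $\UU_d$, where $d=d(\HH,q^3+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{hd-exch}, \ref{exch-li} and \ref{li-ssm} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is immediate. Lemma \ref{single}(1), Theorem \ref{converse} and Propositions \ref{exch-li} and \ref{li-hd} give $(4)\Rightarrow(1)$.
\end{proof}

\begin{note}
For fixed $\Delta$ and $r$, condition (4) of Theorem \ref{main} is a finite Boolean combination of linear inequalities in $\Psi$. However, we do not know whether the conditions of that theorem can be decided from $\HH$. Our finite criterion covers vertex interactions only.
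\end{note}

\begin{theorem}
\label{chain}
Each of the following properties of $\HH$ implies the next.
\begin{enumerate}
\item[(a)] $\Hom(\G,\HH)$ has the UMC property for every board $\G$.
\item[(b)] $\HH$ is hierarchically dismantlable.
\item[(c)] $\HH$ satisfies the conditions of Theorem \ref{main}.
\item[(d)] $\HH^2$ dismantles to its diagonal.
\item[(e)] $\Hom(\G,\HH)$ has TSSM for every board $\G$.
\end{enumerate}
None of the first three implications can be reversed.
\end{theorem}

\begin{proof}
By \cite[Section 5]{BP}, the UMC property on a board of bounded degree yields a vertex interaction with SSM. So (a)$\Rightarrow$(b)$\Rightarrow$(c) follows from Theorem \ref{main-act}. The examples are in Section \ref{sec-ex}. For the last two implications we follow the arguments of \cite{LLT,BBDL}.

\medskip\noindent
(c)$\Rightarrow$(d): Fold off-diagonal vertices of $\HH^2$ for as long as possible. Suppose that we stop at $J\ne\Diag$, and let $\varphi:\HH^2\to J$ be the resulting retraction. Take an interaction having the LI property with range $r$ on $T(J)$. Let $A=\Sigma\cap\Nb_r(o)$, where $o$ is the root, and let $\eta_i$ minimize the energy among the points equal to $\omega_i$ off $A$. The LI property gives $\eta_1(o)=\eta_2(o)$.

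So the homomorphism $\varphi\circ(\eta_1,\eta_2):T(J)\to J$ agrees with the labelling off $A$, but not at $o$. Take a deepest site where they differ. Its label is off-diagonal, and its image is adjacent to every neighbour of that label in $J$. Thus another fold is possible, a contradiction.

\medskip\noindent
(d)$\Rightarrow$(e): Suppose that there are $m$ folds, and let $\varphi_j$ be the composition of the first $j$ retractions. If $p\sim p'$, then $\varphi_i(p)\sim\varphi_j(p')$ whenever $|i-j|\le1$. Given $\omega_1,\omega_2$ and $A$, put $P=(\omega_1,\omega_2)$ and $j=\dist(x,A)$. Let $\eta(x)$ be the first coordinate of $\varphi_j(P(x))$ if $j\le m$, and the second coordinate of $\varphi_{\max\{2m-j,0\}}(P(x))$ if $j\ge m$. The two rules agree at $j=m$, so $\eta$ is a point. It equals $\omega_1$ on $A$ and off $\Sigma$, and it equals $\omega_2$ at distance at least $2m$ from $A$.
\end{proof}

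\section{The Helly graph case}
\label{sec-helly}

A connected constraint graph with a loop at every vertex is a \emph{Helly graph} if any family of pairwise intersecting balls has a common vertex. An example is the king's graph on $\{1,\dots,n\}^2$, where two vertices are adjacent if they differ by at most $1$ in each coordinate. For $n\ge4$ it has an induced $4$-cycle, no cut vertex, and no vertex adjacent to all others. So it is not chordal/tree decomposable in the sense of \cite{BP}.

\begin{proposition}
Every Helly graph is hierarchically dismantlable.
\end{proposition}

\begin{proof}
Write $d_\HH$ for the distance in $\HH$. Points are exactly the $1$-Lipschitz maps to $\HH$. Consider requirements of the form $d_\HH(v,\eta(y))\le k$. Call two of them, $(y,v,k)$ and $(y',v',k')$, \emph{compatible} if $d_\HH(v,v')\le k+k'+\dist(y,y')$.

Any pairwise compatible family is satisfied by a point. Indeed, treat the sites $z$ one at a time. The balls with centre $v$ and radius $k+\dist(y,z)$ intersect pairwise, so we can choose $\eta(z)$ in all of them. Adding the requirement $(z,\eta(z),0)$ keeps the family compatible.

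Fix $\Delta$ and an integer $M>q^2\Delta^{q+1}$. Write $\V=\{v_1,\dots,v_q\}$ and put $\Psi(v)=\sum_jM^{q-j}d_\HH(v_j,v)$. Let $\omega_1\ne\omega_2$ be points on a tree of maximum degree at most $\Delta$. Take the least $i$ such that $d_\HH(v_i,\omega_1(x))\ne d_\HH(v_i,\omega_2(x))$ for some $x$, and say that the second number is the smaller. We require that:
\begin{enumerate}
\item $\eta(y)=\omega_1(y)$ for $y\notin\Sigma\cap\Nb_q(x)$;
\item $d_\HH(v_j,\eta(y))\le d_\HH(v_j,\omega_1(y))$ for all $y$ and all $j\le i$;
\item $d_\HH(v_i,\eta(x))\le d_\HH(v_i,\omega_2(x))$.
\end{enumerate}

The requirements in (1) and (2) are mutually compatible, since $\omega_1$ satisfies them. Each of them is compatible with (3), because it is satisfied by $\omega_2$, or has centre $v_i$, or concerns a site at distance more than $q$ from $x$. For the resulting point $\eta$, the change in energy from $\omega_1$ is at most $-M^{q-i}+q^2\Delta^{q+1}M^{q-i-1}<0$.

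So two distinct points are never both optimal on $\Sigma$, and $\Psi$ has the $\Delta$-exchange property. Propositions \ref{exch-li} and \ref{li-hd} complete the proof.
\end{proof}

\section{Examples}
\label{sec-ex}

Let $\KK$ be a finite graph and $\mathcal P$ a family of two-element sets of its vertices. We form $\HH[\KK,\mathcal P]$ by adding to $\KK$ a looped vertex $*$ adjacent to all of $\KK$ and, for each $e\in\mathcal P$, a vertex $\hat e$ whose neighbours are exactly the two elements of $e$. The vertices $\hat e$ are called \emph{pins}.

\begin{lemma}
\label{pins}
Let $\Psi\ge0$ be an interaction for $\HH[\KK,\mathcal P]$ that vanishes at $*$ and on the edges containing $*$, and is positive at all other vertices. Suppose that $\omega_1,\omega_2$ are optimal on $\Sigma$, and let $x\in\Sigma$. Then $e=\{\omega_1(x),\omega_2(x)\}$ belongs to $\mathcal P$, some neighbour of $x$ carries $\hat e$ in both points, and no neighbour of $x$ carries another pin.
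\end{lemma}

\begin{proof}
If a site has a value other than $*$ and no neighbour carries a pin, changing its value to $*$ lowers the energy. This applies to any site carrying a pin, so pins occur only off $\Sigma$. One of the two values at $x$ is not $*$, so a neighbour of $x$ carries a pin. Any such pin is adjacent to both values.
\end{proof}

\begin{proposition}
There is a hierarchically dismantlable graph $\HH_1$ such that $\Hom(\G,\HH_1)$ fails the UMC property for some finite tree $\G$.
\end{proposition}

\begin{proof}
Let $\KK_1$ have vertices $a_i,b_i,c_i$ and edges $b_ib_i$, $b_ic_i$, $b_ia_i$, $c_ia_i$, $c_ia_{i+1}$, for $i\in\Z/3\Z$. Let $\mathcal P_1$ consist of the sets $\{a_i,a_{i+1}\}$ and $\{b_i,c_i\}$, and put $\HH_1=\HH[\KK_1,\mathcal P_1]$.

Let $\G$ be a path $x,y,y'$ with a leaf attached to each of these sites. Put pins on the leaves that confine $x$ to $\{a_i,a_{i+1}\}$ and $y,y'$ to $\{b_i,c_i\}$. The extensions are
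\[
(a_i,b_i,b_i),\quad(a_i,b_i,c_i),\quad(a_i,c_i,b_i),\quad(a_{i+1},c_i,b_i).
\]
A greatest extension must have equal values at $y$ and $y'$, so it is the first one. The UMC property would then make $a_i$ greater than $a_{i+1}$ for all $i\in\Z/3\Z$, which is impossible.

Now fix $\Delta$. Give $*$ the energy $0$, the vertices $a_0,a_1,a_2$ the energies $1,2,3$, each $c_i$ the energy $2\Delta+2$, and all other vertices the energy $1$. Let $\omega_1,\omega_2$ be optimal on $\Sigma$, on a tree of maximum degree at most $\Delta$. Lemma \ref{pins} and the list of edges show the following about the pairs of values on $\Sigma$:
\begin{itemize}
\item a site with $(c_i,b_i)$ has only neighbours with $(b_i,c_i)$ or $(a_{i+1},a_i)$ in $\Sigma$;
\item a site with $(a_{i+1},a_i)$ has only neighbours with $(c_i,b_i)$ in $\Sigma$.
\end{itemize}

If a site carries $(c_i,b_i)$, change $\omega_1$ to $b_i$ there, and to $a_i$ at its neighbours carrying $(a_{i+1},a_i)$. The result is a point, and the energy changes by at most $-(2\Delta+1)+2\Delta<0$. So $(c_i,b_i)$ does not occur, and by symmetry neither does $(b_i,c_i)$. Any remaining site of $\Sigma$ is then isolated in $\Sigma$, and its costlier value could be replaced by the other one. Hence $\Sigma=\emptyset$. The $\Delta$-exchange property follows, and Propositions \ref{exch-li} and \ref{li-hd} apply.
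\end{proof}

The other two examples share a base graph. Let $\KK$ be the cycle $1,2,\dots,8$, with loops at $1$ and $2$ and with the chord $\{2,8\}$. Consider the closed walk
\[
(w_0,\dots,w_8)=(1,1,2,3,4,5,6,7,8),
\]
with indices modulo $9$, and the ordered pairs $e_i=(w_i,w_{i+2})$. Let $\mathcal P$ consist of the nine underlying sets. The table lists the neighbours of $e_i$ in $\KK^2$ whose underlying set belongs to $\mathcal P$.
\[
\begin{array}{l|l}
e_0=(1,2)&(1,2),\ (2,1),\ (1,3),\ (1,8),\ (8,1)\\
e_i,\ 1\le i\le7&e_{i-1},\ e_{i+1}\\
e_8=(8,1)&e_7,\ (1,2),\ (2,1),\ (1,8)
\end{array}
\]
We will use two facts, both read off from the table and the graph:
\begin{enumerate}
\item[(K1)] if $(v,v')$ is listed next to $e_i$, then $w_{i+2}\sim v$, unless $i\ge1$ and $(v,v')=e_{i-1}$;
\item[(K2)] $w_{i+2}\not\sim w_{i-1}$ for $1\le i\le8$, and $w_8\not\sim w_8$.
\end{enumerate}

Put $\HH_2=\HH[\KK,\mathcal P]$. To define $\HH_3$, let $\KK'$ have two vertices \emph{over} each vertex of $\KK$, where two vertices (possibly equal) are adjacent if their images in $\KK$ are. An \emph{arc of type $i$} is a pair $(a,b)$ of vertices of $\KK'$ lying over $e_i$. A set of vertices of $\KK'$ is \emph{small} if it is contained in $\{a,b\}$ for some arc $(a,b)$. The graph $\HH_3$ consists of $\KK'$ and the following vertices, with no edges other than those listed:
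\begin{itemize}
\item for each vertex $u$ of $\KK'$, a \emph{pin} $\hat u$, adjacent to all vertices of $\KK'$ except $u$;
\item for each set $I$ that is not small, a \emph{star} $*_I$, adjacent to all of $\KK'$, to all stars (including itself), and to the pins $\hat u$ with $u\notin I$.
\end{itemize}

\begin{lemma}
\label{noli}
Let $\Delta_0=16016$. No interaction for $\HH_3$, and no vertex interaction for $\HH_2$, has the LI property on all finite trees of maximum degree at most $\Delta_0$.
\end{lemma}

\begin{proof}
Suppose that $\Psi$ is such an interaction for $\HH_3$. For an arc $(a,b)$ of type $i$, call $\Psi(a)-\Psi(b)$ a \emph{vertex increment}. Call $\Psi(a,c)-\Psi(b,c)$ an \emph{edge increment} if $c$ lies over $w_{i+1}$, or if $c=\hat u$ with $u\notin\{a,b\}$. Let $M_\V$ and $M_\E$ be the largest absolute values of the increments of each kind.

For any vertices $z_j$ over $w_j$, $j\in\Z/9\Z$, and any $u$ different from all of them, the sums
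\begin{gather*}
\sum_j\big(\Psi(z_j)-\Psi(z_{j+2})\big),\qquad\sum_j\big(\Psi(z_j,\hat u)-\Psi(z_{j+2},\hat u)\big),\\
\sum_j\big(\Psi(z_j,z_{j+1})-\Psi(z_{j+2},z_{j+1})\big)
\end{gather*}
vanish. Every increment is one of the nine terms of such a sum. (For the second sum, $u$ can be avoided because each $w_j$ has two lifts.) Hence some vertex increment is at most $-M_\V/8$, and some edge increment is at most $-M_\E/8$.

A \emph{cell} for the arc $(a,b)$ is a site with $14$ attached leaves, fixed to the pins $\hat u$ with $u\notin\{a,b\}$. Its only possible values are $a$ and $b$, which we call its first and second values. Take a finite rooted tree of cells in which the root has type $8$, the children of a cell of type $i\geq1$ have type $i-1$, and cells of type $0$ have no children. We also allow extra leaves at a cell, fixed to common neighbours of its two values. Join two copies of this tree by an edge between the roots.

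If the degrees are at most $\Delta_0$, the energy has a unique minimizer given the leaves, and this minimizer is invariant under exchanging the copies. By (K2), both roots take their second value, and then so do all cells. Switching all cells of one copy to their first values gives another point, because $w_{i-1}\sim w_i$ and $8\sim1$. This switch must therefore strictly raise the energy.

The edge from a cell with arc $(a,b)$ to its parent, with arc $(a',b')$, contributes
\[
\big(\Psi(a,a')-\Psi(b,a')\big)+\big(\Psi(a',b)-\Psi(b',b)\big),
\]
a sum of two edge increments. The edge between the roots contributes one edge increment. So, apart from extra leaves, each switched cell accounts for its vertex increment and at most $16$ edge increments.

\medskip\noindent
\textbf{Case 1: $M_\V\le200M_\E$.} Take an edge increment $\Psi(a,c)-\Psi(b,c)\le-M_\E/8$. Use a path of at most $9$ cells ending in a cell for $(a,b)$, and give that cell $16000$ extra leaves fixed to $c$. The switch changes the energy by at most $9\cdot216M_\E-2000M_\E\le0$, a contradiction.

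\medskip\noindent
\textbf{Case 2: $M_\V>200M_\E$.} Take an arc, say of type $i$, with vertex increment at most $-M_\V/8$. A cell for this arc accounts for at most $-0.045M_\V$, and any cell for at most $1.08M_\V$. If $i=8$, use this cell alone. Otherwise, use a path of cells of types $8,\dots,i+1$, and attach $200$ cells for the chosen arc to the last one. As $8\cdot1.08<200\cdot0.045$, the switch lowers the energy, again a contradiction.

\medskip
For $\HH_2$, a cell of type $i$ is a site with one leaf fixed to the pin of $\{w_i,w_{i+2}\}$. The nine vertex increments $\Psi(w_i)-\Psi(w_{i+2})$ sum to zero, and the same argument applies with $M_\E=0$.
\end{proof}

\begin{proposition}
The graph $\HH_2$ satisfies the conditions of Theorem \ref{main}, but is not hierarchically dismantlable. Thus edge weights are sometimes indispensable for SSM.
\end{proposition}

\begin{proof}
The negative statement follows from Lemma \ref{noli} and Propositions \ref{hd-exch} and \ref{exch-li}.

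For the positive one, let $\Psi$ equal $1$ at every vertex other than $*$ and, for each $i$, on the edge from $w_i$ to the pin of $\{w_i,w_{i+2}\}$. Let it vanish elsewhere. Suppose that $\omega_1\ne\omega_2$ are optimal on $\Sigma$. By Lemma \ref{pins}, each site of $\Sigma$ carries some $e_i$ or its reverse. Choose a site $x\in\Sigma$ with $i\in\{0,\dots,8\}$ least, and say that $\omega_1(x)=w_i$. By (K1), changing $\omega_1(x)$ to $w_{i+2}$ gives a point. By Lemma \ref{pins}, this lowers the energy, a contradiction. So $\Psi$ has the $\Delta$-exchange property for every $\Delta$, and Proposition \ref{exch-li} applies.
\end{proof}

\begin{proposition}
The square of $\HH_3$ dismantles to its diagonal, so $\Hom(\G,\HH_3)$ has TSSM for every board $\G$. However, for all sufficiently large $d$, no interaction for $\HH_3$ has SSM on $\TT_d$.
\end{proposition}

\begin{proof}
Let $d\ge d(\HH_3,\Delta_0)$. By Lemma \ref{single}(2), Theorem \ref{converse} and Proposition \ref{exch-li}, an interaction with SSM on $\TT_d$ would contradict Lemma \ref{noli}.

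We dismantle the square in three rounds. First fix a star $*$, and note that it is adjacent to every neighbour of every pin. Fold each off-diagonal pair containing a pin onto the pair obtained by replacing its pins with $*$. After this, pins occur only in the pairs $(\hat u,\hat u)$.

Next, put $I(v)=\{v\}$ for $v$ in $\KK'$, and $I(*_I)=I$. In both cases, $v\sim\hat u$ if and only if $u\notin I(v)$. So a remaining off-diagonal pair $(v,v')$ folds onto $(*_I,*_I)$ whenever $I=I(v)\cup I(v')$ is not small. We perform all these folds.

The off-diagonal pairs now left are the arcs and their reverses. For $i=0,\dots,8$ in turn, and for each arc $(a,b)$ of type $i$, fold $(a,b)$ and $(b,a)$ onto $(b,b)$. These folds are valid by (K1), because for $i\geq1$ the arcs of type $i-1$ and their reverses have already been deleted.
\end{proof}

By Proposition \ref{inhom}, $\HH_3$ does admit SSM on every board of bounded degree if the weights may vary from site to site. The obstruction comes from using the same interaction everywhere.

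\end{document}
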